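\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}^\star}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\title{{\bf von Neumann-Morgenstern stable sets \\ in job matching problems with ties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A many-to-one job-matching economy is known to have a von Neumann-Morgenstern (vNM) stable set if its efficient matching is unique. We replace uniqueness by a much weaker condition. The ties among efficient matchings define a graph, which is empty when there are no ties. If this graph is bipartite, then the outcomes that no team of an efficient matching blocks form a vNM stable set. No weaker condition on the graph suffices: every odd cycle is the graph of an economy with exactly two efficient matchings and no vNM stable set. Gross substitutes does not guarantee existence either, even if no firm can hire more than two workers. If no firm can hire more than one worker, a vNM stable set always exists and is unique. With larger teams, uniqueness fails on an open set of economies.
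\end{abstract}

\section{Introduction}

Ties are common in labor markets. Two workers may be interchangeable, two firms may share a technology, or a firm may be able to take on an extra worker at no gain and no loss. In the job-matching model of \citet{kc}, each of these can produce several efficient matchings.

\citet{km} study the stable sets of \citet{vnm} in this model. A vNM stable set is a collection of individually rational (IR) outcomes, none of which dominates another, that together dominate all remaining IR outcomes. Their main theorem says that if the efficient matching is unique, then the efficient IR outcomes form a vNM stable set, however strong the complementarities among workers. They extend this to efficient matchings that differ only at firms with zero surplus, and they give an economy with three efficient matchings and no vNM stable set. In this paper, we ask which ties are compatible with existence.

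Our main result answers this question in terms of a {\sl tie graph}. Roughly, its vertices are the agents whose partners vary across efficient matchings, with agents who always work together counted as one. Two vertices are adjacent if some matching puts them in the same team or connects them by a chain of teams. We show that a vNM stable set exists whenever the tie graph is bipartite. The stable set is explicit: it is the {\sl reduced core}, the set of IR outcomes that are not blocked by any team formed in an efficient matching. The theorem of Karmokar and Mishra is the case of the empty graph. Our result also covers ties caused by redundant workers, ties caused by free entry of firms, markets in which firms with specific staff compete for managers, and all one-to-one markets. Conversely, every odd cycle is the tie graph of an economy without a vNM stable set. So bipartiteness is the weakest condition on the tie graph that guarantees existence.

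One might hope that the gross substitutes condition, which guarantees a non-empty core, makes any restriction on ties unnecessary. We show that it does not. Our counterexample has three firms with two positions each and three types of workers, and its efficient matching is unique up to renaming identical workers.

We then turn to uniqueness. Karmokar and Mishra obtain it among {\sl rich} stable sets, which are required to contain certain extreme divisions of surplus. We prove that in one-to-one markets the reduced core is the only vNM stable set, with no richness requirement and with arbitrary ties. With larger teams, richness cannot be replaced by any genericity assumption: on an open set of economies there is a vNM stable set that realizes an arbitrarily small share of the efficient surplus.

The one-to-one result is a counterpart, with transfers, of the existence and uniqueness theorem for marriage markets \citep{ehlers,wako}. In those markets too the stable set is the core of a reduced instance; see \citet{wako}, \citet{fz} and \citet{lmno}. The counting step in our proofs is the decomposition argument that \citet{dg} use for core outcomes. \citet{ehlers} and \citet{lmno} use arguments of this kind for internally stable sets of matchings.

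Stable sets of the assignment game of \citet{ss} have been studied under other domination relations. \citet{nr} construct one for each optimal matching, in the space of imputations. \citet{bk} show that the core is the unique stable set under a weak domination relation on pairwise feasible IR outcomes. Neither result applies here. In our setting an outcome dominates only through a team that it actually forms, and the core is usually not externally stable \citep[Corollary 1]{km}. For general cooperative games, non-existence goes back to \citet{lucas}.

Sections \ref{sec:model} and \ref{sec:dom} set up the model and define the reduced core. Section \ref{sec:exist} contains the results on existence, and Section \ref{sec:unique} those on uniqueness. Section \ref{sec:conc} concludes. Proofs not given in the text are in Appendices \ref{app:main}, \ref{app:omit} and \ref{app:open}.

\section{Model}
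\label{sec:model}

The model is that of \citet{km}. There are finite sets $F$ of firms and $W$ of workers, and $N:=F\cup W$ is the set of agents. Firm $f$ generates the {\bf surplus} $V_f(S)\in\R$ with the workers $S\subseteq W$, where $V_f(\emptyset)=0$. Surplus is net of the workers' disutilities, so it may be negative and need not be monotone.

A {\bf matching} $\mu$ assigns disjoint sets $\mu(f)\subseteq W$ to the firms. We consider only matchings with $V_f(\mu(f))\ge 0$ for all $f$, since no other matching is efficient or admits IR payoffs. For $x\in\R^N$ and $A\subseteq N$, write $x(A):=\sum_{i\in A}x_i$. An {\bf IR outcome} is a pair $(\mu,x)$ with $x\in\R^N_+$ such that unmatched workers get zero and
\[
x_f+x(\mu(f))=V_f(\mu(f))\qquad\forall~f\in F.
\]
The set of IR outcomes is $\I$. All outcomes below are IR.

A {\bf team} is a set $T=\{f\}\cup S$ whose surplus $v(T):=V_f(S)$ is strictly positive. The matching $\mu$ {\bf forms} $T$, written $T\in\mu$, if $\mu(f)=S$. An agent who belongs to no team of $\mu$ is {\bf idle} in $\mu$, and gets zero in every outcome with matching $\mu$. Any collection of disjoint teams defines a matching. When we describe an economy by listing its teams, every other non-empty set of workers has surplus $-1$. An economy is {\bf one-to-one} if every team has exactly one worker.

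The surplus of $\mu$ is $v(\mu):=\sum_{T\in\mu}v(T)$, and $v^\star$ is its maximum over all matchings. A matching with surplus $v^\star$ is {\bf efficient}, and so are its outcomes. A team is {\bf efficient} if some efficient matching forms it.

\section{Domination, vNM stable sets, and the reduced core}
\label{sec:dom}

\subsection{Domination and vNM stable sets}

A team $T$ {\bf blocks} the outcome $(\nu,y)$ if $y(T)<v(T)$. An outcome that no team blocks is {\bf stable}, and the stable outcomes make up the core.

\begin{defn}
The outcome $(\mu,x)$ {\bf dominates} $(\nu,y)$ if there is a team $T\in\mu$ with $x_i\ge y_i$ for all $i\in T$ and at least one inequality strict. A set $\V\subseteq\I$ is a {\bf vNM stable set} if no outcome in $\V$ dominates another one in $\V$ ({\sl internal stability}) and every outcome in $\I\setminus\V$ is dominated by one in $\V$ ({\sl external stability}).
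\end{defn}

This is the definition of \citet{km}, because a firm and workers who share a surplus of zero cannot strictly gain. A team through which an outcome is dominated blocks that outcome. This gives the first part of the next observation, and the second part follows from the definition.

\begin{obs}
\label{obs:basic}
A vNM stable set $\V$ contains every outcome that is not blocked by any team formed in $\V$. In particular, it contains the core. No vNM stable set strictly contains another.
\end{obs}

\subsection{The reduced core}

\begin{defn}
The {\bf reduced core} $\C$ is the set of outcomes that no efficient team blocks.
\end{defn}

The reduced core contains the core, and it can be non-empty when the core is empty.

\begin{lemma}
\label{lem:red}
Suppose $x\in\R^N_+$ satisfies $x(N)\le v^\star$ and $x(T)\ge v(T)$ for every efficient team $T$. Then $x(N)=v^\star$, and $(\mu,x)\in\C$ for every efficient matching $\mu$. Further, all outcomes in $\C$ are efficient, and $\C$ is internally stable.
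\end{lemma}

\begin{proof}
For an efficient $\mu$, we have $v^\star\ge x(N)\ge\sum_{T\in\mu}x(T)\ge v(\mu)=v^\star$. Hence $x(T)=v(T)$ for all $T\in\mu$ and idle agents get zero, so $(\mu,x)$ is an outcome. The payoff vector of any $(\nu,y)\in\C$ satisfies the hypothesis, so $v(\nu)=y(N)=v^\star$. Thus outcomes in $\C$ form only efficient teams, and these block no outcome in $\C$.
\end{proof}

\section{Existence of vNM stable sets with ties}
\label{sec:exist}

Two efficient matchings are already enough to destroy existence.

\begin{example}[Odd cycles]
\label{ex:odd}
Fix $k\ge1$. The firms are $f_1,\dots,f_k,h$ and the workers are $w_0,\dots,w_k$. Let $b_0=b_k=0$, and let $b_j=2$ for $0<j<k$. The teams are
\[
v(\{f_i,w_j\})=2+b_j\quad(1\le i\le k,~j\in\{i-1,i\}),\qquad v(\{h,w_0,w_k\})=1.
\]
If $h$ is idle, the surplus is at most $2k+2(k-1)$, with equality only if all of $f_1,\dots,f_k$ and $w_1,\dots,w_{k-1}$ are matched. If $h$ is not idle, the surplus is at most $1+4(k-1)$. So there are exactly two efficient matchings: either every $f_i$ hires $w_{i-1}$, or every $f_i$ hires $w_i$. For $k=1$ this is the familiar empty-core economy in which one firm wants either of two workers and the other wants both.
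\end{example}

\begin{lemma}
\label{lem:odd}
The economy in Example \ref{ex:odd} has no vNM stable set, for any $k\ge1$.
\end{lemma}

The ties in this example run along the path $w_0,f_1,w_1,\dots,f_k,w_k$, and the inefficient team of $h$ closes the path into an odd cycle. We now show that existence can fail only in the presence of an odd cycle.

\subsection{The tie graph}

We first allow some agents to be set aside because a replacement for them is always available.

\begin{defn}
\label{def:res}
A set $Z\subseteq N$ is a {\bf reserve} if for every efficient team $T$ and every matching $\nu$ there is a team $T'$ such that
\[
T'\setminus Z=T\setminus Z,\qquad v(T')=v(T),\qquad\text{and all members of $T'\cap Z$ are idle in $\nu$.}
\]
The {\bf crew} of an efficient team $T$ is $T\setminus Z$.
\end{defn}

The empty set is always a reserve, and on a first reading one may take $Z=\emptyset$, so that crews are just efficient teams.

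Fix a reserve. Partition the agents who belong to at least one crew into {\bf units}, putting two agents in the same unit if they belong to exactly the same crews. Every crew is a union of units. A unit is {\bf settled} if every efficient matching forms a team whose crew is that unit, and it is {\bf contested} otherwise.

Given a matching $\nu$, list all units and all teams of $\nu$, and keep merging sets that intersect until no two do. The resulting sets are the {\bf clusters} of $\nu$.

\begin{defn}
The vertices of the {\bf tie graph} are the contested units. Two of them are adjacent if they lie in the same cluster of some matching.
\end{defn}

The tie graph depends only on the reserve, on which sets are teams, and on which matchings are efficient. Our main result is the following.

\begin{theorem}
\label{theo:main}
\begin{itemize}
\item[(a)] If the tie graph is bipartite for some reserve, then the reduced core is a vNM stable set. It is the only vNM stable set whose outcomes are all efficient.
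\item[(b)] For every odd $n\ge3$, there is an economy with exactly two efficient matchings and no vNM stable set whose tie graph, for the empty reserve, is the cycle of length $n$.
\end{itemize}
Hence, for a finite graph $\Gamma$, every economy whose tie graph is isomorphic to a subgraph of $\Gamma$ has a vNM stable set if and only if $\Gamma$ is bipartite.
\end{theorem}

\begin{proof}
(a) Internal stability is part of Lemma \ref{lem:red}. External stability is the content of the next lemma, which we prove in Appendix \ref{app:main}.

\begin{lemma}
\label{lem:ext}
If the tie graph is bipartite for some reserve, then every outcome that is not dominated by an outcome in $\C$ belongs to $\C$.
\end{lemma}

A vNM stable set of efficient outcomes forms only efficient teams. By Observation \ref{obs:basic}, it contains $\C$ and therefore equals $\C$.

(b) Take Example \ref{ex:odd} with $n=2k+1$. The efficient teams are the $2k$ pairs. The units are the single agents other than $h$, and all are contested. Since no unit meets two teams of one matching, two units are adjacent exactly when they share a team. So the tie graph is the cycle $w_0,f_1,w_1,\dots,f_k,w_k,w_0$, and Lemma \ref{lem:odd} applies.

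The last claim follows because a graph is bipartite if and only if it has no odd cycle.
\end{proof}

The hypothesis of part (a) is easy to verify in several settings. None of them requires workers to be substitutes.

\begin{corollary}
\label{cor:cases}
The reduced core is a vNM stable set in each of the following cases.
\begin{itemize}
\item[(a)] {\sc No ties.} All efficient matchings form the same teams. Here $\C$ is the set of all efficient outcomes.
\item[(b)] {\sc Redundant workers.} There is an efficient matching $\mu^\star$ with $\mu^\star(f)\subseteq\mu(f)$ for every firm $f$ and every efficient matching $\mu$.
\item[(c)] {\sc Free entry.} Each firm's surplus function is shared by more than $|W|$ firms, and the teams of all efficient matchings contain the same groups of workers.
\item[(d)] {\sc Managers and specific staff.} There is a set $A\subseteq W$ of managers such that every team has at most one manager, every other worker belongs to teams of at most one firm, and any two efficient teams of a firm contain the same non-managers.
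\item[(e)] {\sc One-to-one economies,} with arbitrary ties.
\end{itemize}
\end{corollary}

Case (a) is Theorem 1 of \citet{km}, together with the existence part of their Theorem 3. The proof of the corollary is in Appendix \ref{app:omit}.

\begin{remark}
\label{rem:nec}
Bipartiteness is not necessary in an individual economy. In Example 2 of \citet{km}, the tie graph is a triangle and a vNM stable set exists, although it contains inefficient outcomes. Theorem \ref{theo:main} characterizes the graphs that {\sl guarantee} existence.
\end{remark}

\subsection{Gross substitutes}

The economies in Example \ref{ex:odd} have a firm for which workers are complements. It is natural to conjecture that complementarity is the real source of the problem.

A surplus function $V_f$ satisfies {\bf gross substitutes} if, whenever $p\le q$ in $\R^W$ and $S$ maximizes $V_f(S)-p(S)$, some maximizer $S'$ of $V_f(S')-q(S')$ contains $\{w\in S:p_w=q_w\}$. We use one standard fact. Let $\mathcal{L}$ be a family of subsets of $W$, any two of which are nested or disjoint, and let $\phi_L$ be concave for each $L\in\mathcal{L}$. Then $S\mapsto\sum_{L\in\mathcal{L}}\phi_L(|S\cap L|)$ is M$^\natural$-concave \citep[Chapter 6]{murota}, and hence satisfies gross substitutes \citep{fy}.

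\begin{theorem}
\label{theo:gs}
There is an economy with three firms and twelve workers in which all surplus functions satisfy gross substitutes, every team has at most two workers, and no vNM stable set exists. There is also an economy without a vNM stable set in which all surplus functions satisfy gross substitutes and are strictly increasing.
\end{theorem}

\begin{proof}
There are firms $f_1,f_2,f_3$ and four workers of each of the types $1,2,3$. Indices are read modulo $3$, and $t^+:=\max(t,0)$. If $S$ has $m$ workers of type $i$, $n$ of type $i+1$ and $r$ of type $i+2$, let
\[
V_{f_i}(S):=3m+3n-(m-1)^+-2(n-1)^+-10(m+n-2)^+-10r.
\]
By the fact above, this satisfies gross substitutes. The teams of $f_i$ have $r=0$ and are given in Table \ref{tab:gs}. Every other non-empty set has negative surplus.

\begin{table}[!hbt]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(m,n)$ & $(1,0)$ & $(0,1)$ & $(1,1)$ & $(2,0)$ & $(0,2)$\\
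\hline
$V_{f_i}$ & 3 & 3 & 6 & 5 & 4\\
\hline
\end{tabular}
\caption{The teams of firm $f_i$}
\label{tab:gs}
\end{table}

Call a team with $(m,n)=(1,1)$ {\sl mixed}. An outcome in which every firm forms a mixed team and pays zero wages is stable, and every mixed team is formed in such an outcome. Suppose $\V$ is a vNM stable set. It contains all these outcomes.

\step{Step 1.} Say that a type is {\sl paid} in an outcome if all four of its workers get a positive payoff. If $f_i$ earns less than $6$ and neither type $i$ nor type $i+1$ is paid, then a stable outcome dominates through a mixed team of $f_i$. So in every outcome of $\V$, either all firms earn $6$ or some type $j$ is paid.

In the second case, $f_j$ and $f_{j-1}$ each hire two workers of type $j$, because no other firm can hire that type. Neither of the other types can then be paid. Hence $f_{j+1}$ earns $6$, so it forms a mixed team and pays zero wages. Call an outcome of this form a {\sl $j$-outcome}. In it, the workers of type $j$ get positive payoffs and all other workers get zero.

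\step{Step 2.} Compare a $j$-outcome with a $(j+1)$-outcome. In each of them, $f_j$ pays positive wages to two workers who get zero in the other. So the one in which $f_j$ earns weakly more dominates the other. Any two distinct indices are consecutive modulo $3$. Hence there is a $j$ such that every outcome in $\V$ is a $j$-outcome or gives $6$ to all firms.

\step{Step 3.} Take a $(j-1)$-outcome in which each worker of type $j-1$ gets $1/4$. It is not in $\V$. In it, $f_{j-1}$ earns $9/2$ and $f_j$ earns $6$. We check the teams formed in $\V$. No team of $f_j$ blocks it. The team of $f_{j-1}$ with two workers of type $j$ has surplus $4$, so it does not block it either. The remaining teams are mixed teams of $f_{j-1}$ or $f_{j-2}$. Each contains a worker of type $j-1$ and pays her zero whenever it is formed in $\V$. So no outcome in $\V$ dominates this outcome, a contradiction.

\step{Step 4.} For the second claim, add $11|S|$ to each $V_{f_i}(S)$, and add thirteen new firms with surplus function $11|S|$. All surplus functions are now strictly increasing and satisfy gross substitutes. An outcome is stable if each $f_i$ forms a mixed team, the new firms hire the other workers, and every worker gets $11$. Each pair consisting of a new firm and a worker is formed in such an outcome.

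In every outcome some new firm is idle. So an outcome that gives a worker less than $11$ is dominated by a stable one, and a vNM stable set contains only outcomes that give every worker at least $11$. In these outcomes the new firms pay exactly $11$, their teams do not block, and each $f_i$ hires nobody or one of the sets in Table \ref{tab:gs}. Steps 1--3 now apply with wages measured net of $11$ and with leftover workers hired by the new firms.
\end{proof}

\begin{remark}
In the first economy the efficient matching is unique up to renaming identical workers. Steps 1--3 remain valid under every small perturbation of the surplus functions that treats workers of the same type alike. So the generic existence result of \citet{km} does not survive when workers come in types.
\end{remark}

\section{Toward uniqueness without richness}
\label{sec:unique}

Theorem \ref{theo:main} gives uniqueness among stable sets of efficient outcomes, and \citet{km} give uniqueness among rich stable sets. In one-to-one economies, neither restriction is needed.

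\begin{theorem}
\label{theo:one}
Every one-to-one economy has exactly one vNM stable set, namely its reduced core.
\end{theorem}

The proof is in Appendix \ref{app:main}. Since the efficient pairs can be found by solving assignment problems, the theorem describes the stable set by a linear system that can be written down in polynomial time. Together with the case $k=1$ of Example \ref{ex:odd}, it also settles the role of hiring quotas.

\begin{corollary}
Fix at least two firms, at least two workers, and a quota $q_f\ge1$ for each firm. A vNM stable set exists in every economy in which the teams of each firm $f$ have at most $q_f$ workers if and only if $q_f=1$ for all $f$.
\end{corollary}

Indeed, if some quota exceeds one, let that firm be $h$ and another firm be $f_1$ in Example \ref{ex:odd} with $k=1$, and put the remaining agents in no team.

Appendix C of \citet{km} contains a many-to-one economy with a vNM stable set of inefficient outcomes. That construction uses three inefficient matchings with equal surplus. It leaves open the possibility that the stable set is unique in almost every economy. Our last result, proved in Appendix \ref{app:open}, rules this out.

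\begin{theorem}
\label{theo:open}
For every $\delta>0$ there is a non-empty open set of economies, with $37$ firms and $37$ workers, each of which has a vNM stable set whose outcomes all have surplus less than $\delta v^\star$.
\end{theorem}

Almost every economy in this open set has a unique efficient matching. For $\delta\le1$, such an economy has at least two vNM stable sets.

\section{Conclusion}
\label{sec:conc}

Ties among efficient matchings do not threaten the existence of a vNM stable set as long as the tie graph has no odd cycle. The reduced core then takes the place of the set of all efficient outcomes. An odd cycle of any length can destroy existence, and gross substitutes does not prevent this.

Two questions remain open. We have not characterized the individual economies that have a vNM stable set (see Remark \ref{rem:nec}). Also, the economies of Theorem \ref{theo:gs} have many efficient matchings, and we do not know whether existence can fail under gross substitutes when there are only two.

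{\small
\begin{thebibliography}{99}

\bibitem[Bando and Kawasaki(2021)]{bk}
Bando, K. and R. Kawasaki (2021): ``Stability properties of the core in a generalized assignment problem,'' {\sl Games and Economic Behavior}, 130, 211--223.

\bibitem[Demange and Gale(1985)]{dg}
Demange, G. and D. Gale (1985): ``The strategy structure of two-sided matching markets,'' {\sl Econometrica}, 53, 873--888.

\bibitem[Ehlers(2007)]{ehlers}
Ehlers, L. (2007): ``Von Neumann-Morgenstern stable sets in matching problems,'' {\sl Journal of Economic Theory}, 134, 537--547.

\bibitem[Faenza and Zhang(2022)]{fz}
Faenza, Y. and X. Zhang (2022): ``Legal assignments and fast EADAM with consent via classic theory of stable matchings,'' {\sl Operations Research}, 70, 1873--1890.

\bibitem[Fujishige and Yang(2003)]{fy}
Fujishige, S. and Z. Yang (2003): ``A note on Kelso and Crawford's gross substitutes condition,'' {\sl Mathematics of Operations Research}, 28, 463--469.

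\bibitem[Karmokar and Mishra(2026)]{km}
Karmokar, M. and D. Mishra (2026): ``von Neumann-Morgenstern stable sets in job matching problems,'' arXiv:2611.00708.

\bibitem[Kelso and Crawford(1982)]{kc}
Kelso, A.~S. and V.~P. Crawford (1982): ``Job matching, coalition formation, and gross substitutes,'' {\sl Econometrica}, 50, 1483--1504.

\bibitem[Lucas(1968)]{lucas}
Lucas, W.~F. (1968): ``A game with no solution,'' {\sl Bulletin of the American Mathematical Society}, 74, 237--239.

\bibitem[Lucero Quevedo et~al.(2026)]{lmno}
Lucero Quevedo, M., P. Manasero, P. Neme, and J. Oviedo (2026): ``A characterization of the von Neumann-Morgenstern stable set in matching markets,'' arXiv:2607.00869.

\bibitem[Murota(2003)]{murota}
Murota, K. (2003): {\sl Discrete Convex Analysis}, SIAM.

\bibitem[N\'u\~nez and Rafels(2013)]{nr}
N\'u\~nez, M. and C. Rafels (2013): ``Von Neumann-Morgenstern solutions in the assignment market,'' {\sl Journal of Economic Theory}, 148, 1282--1291.

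\bibitem[Schrijver(1986)]{schrijver}
Schrijver, A. (1986): {\sl Theory of Linear and Integer Programming}, Wiley.

\bibitem[Shapley and Shubik(1971)]{ss}
Shapley, L.~S. and M. Shubik (1971): ``The assignment game I: The core,'' {\sl International Journal of Game Theory}, 1, 111--130.

\bibitem[von Neumann and Morgenstern(1944)]{vnm}
von Neumann, J. and O. Morgenstern (1944): {\sl Theory of Games and Economic Behavior}, Princeton University Press.

\bibitem[Wako(2010)]{wako}
Wako, J. (2010): ``A polynomial-time algorithm to find von Neumann-Morgenstern stable matchings in marriage games,'' {\sl Algorithmica}, 58, 188--220.

\end{thebibliography}
}

\appendix

\section{Proofs of Lemma \ref{lem:ext} and Theorem \ref{theo:one}}
\label{app:main}

We begin with some properties of crews. Their proof is in Appendix \ref{app:omit}.

\begin{lemma}
\label{lem:crew}
Fix a reserve $Z$.
\begin{itemize}
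\item[(i)] Suppose the efficient teams $T_1,\dots,T_k$ have pairwise disjoint crews, all of whose members are idle in the matching $\nu$. Then there are teams $T_j'$ with $T_j'\setminus Z=T_j\setminus Z$ and $v(T_j')=v(T_j)$ that are disjoint from each other and from the teams of $\nu$.
\item[(ii)] Crews are non-empty. All efficient teams with crew $K$ have the same surplus, which we denote by $v(K)$. The team $T'$ in Definition \ref{def:res} is efficient.
\item[(iii)] Every crew is either a settled unit or a union of contested units.
\end{itemize}
\end{lemma}

We also need the duality theorem for weighted bipartite matching. Consider a finite set of vertices, each red or blue, and a finite family of edges. Each edge is either a single vertex or a pair of vertices of different colors, and has a weight $c(e)\in\R$. Then the maximum weight of a set of pairwise disjoint edges equals
\[
\min\Big\{\sum_B p_B~:~p\ge0,~~p(e)\ge c(e)\text{ for every edge }e\Big\},
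\]
where $p(e):=\sum_{B\in e}p_B$. This is linear programming duality combined with the total unimodularity of the incidence matrix \citep[Chapter 19]{schrijver}.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:ext}.} Color the contested units red and blue so that adjacent units get different colors. Let $s$ be the sum of $v(B)$ over the settled units $B$. Fix an outcome $(\nu,y)$ that no outcome in $\C$ dominates.

\step{Step 1. An auxiliary matching problem.} Its vertices are the contested units, and it has two kinds of edges.
\begin{itemize}
\item Each crew $K$ that is not a settled unit gives a {\sl crew edge}. It consists of the units in $K$ and has weight $v(K)$.
\item Each cluster $D$ of $\nu$ that contains a contested unit gives a {\sl cluster edge}. It consists of the contested units in $D$ and has weight
\[
\sum_{T\in\nu,~T\subseteq D}v(T)~-\sum_{B\text{ settled},~B\subseteq D}v(B).
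\]
\end{itemize}
The units in a cluster edge are pairwise adjacent in the tie graph. So are the units in a crew edge, since a single team is a matching. Hence every edge is a single unit or a pair of units of different colors. The cluster edges partition the contested units.

We claim that the maximum weight of a set of disjoint edges is $v^\star-s$. The crew edges of an efficient matching attain this weight. Conversely, take any set of disjoint edges, and keep the teams of $\nu$ that lie in the selected clusters. Consider the selected crews together with the settled units outside the selected clusters. These crews are disjoint from each other and from the selected clusters. By Lemma \ref{lem:crew}(i), we can add a team for each of them. The surplus of the resulting matching is the weight of the selected edges plus $s$, and it is at most $v^\star$. This proves the claim.

By duality, the following compact set of vectors indexed by the contested units is non-empty:
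\[
P:=\Big\{p\ge0~:~p(e)\ge c(e)\text{ for every edge }e,~~\sum_Bp_B=v^\star-s\Big\}.
\]

\step{Step 2. Consequences of non-domination.} Fix $p\in P$, and put $p_B:=v(B)$ for settled units $B$. Let $x\in\R_+^N$ be any vector that has $x(B)=p_B$ for every unit and vanishes outside the units. Then $x(N)=v^\star$, and no efficient team $T$ has $x(T)<v(T)$. By Lemma \ref{lem:red}, $(\mu,x)\in\C$ for every efficient $\mu$. We draw three conclusions.
\begin{itemize}
\item[(A)] If $p_B>0$, then every efficient matching has a team whose crew contains $B$.
\item[(B)] If $K$ is a crew and $y(B)\le p_B$ for all units $B\subseteq K$, then $y(B)=p_B$ for all these units.
\item[(C)] Every cluster edge $e$ satisfies $\sum_{B\in e}y(B)\le p(e)$.
\end{itemize}
Claim (A) holds because idle agents get zero in $(\mu,x)$.

If (B) fails, we can choose $x$ so that $x_i\ge y_i$ for all $i\in K$, with one inequality strict. By Definition \ref{def:res} and Lemma \ref{lem:crew}(ii), there is an efficient team $T'$ with crew $K$ whose members in $Z$ are idle in $\nu$. These members get zero in $y$. So if $\mu$ is an efficient matching that forms $T'$, then $(\mu,x)$ dominates $(\nu,y)$, a contradiction.

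Applied to a settled unit, (B) gives
\begin{equation}
\label{eq:settled}
y(B)\ge v(B)\qquad\text{for every settled unit }B.
\end{equation}
For a cluster $D$, the total payoff $y(D)$ is the surplus of the teams of $\nu$ in $D$. Subtracting (\ref{eq:settled}) for the settled units in $D$ gives $\sum_{B\in e}y(B)\le c(e)\le p(e)$, which is (C).

\step{Step 3. The closest point.} Choose $p\in P$ to minimize $\sum_B|p_B-y(B)|$, summed over the contested units. Let
\[
X:=\{B\text{ red}:y(B)>p_B\},\qquad Y:=\{B\text{ blue}:y(B)<p_B\}.
\]
By (C), the cluster edge of each unit in $X$ has a second unit, which lies in $Y$. Cluster edges are disjoint, so $|X|\le|Y|$.

Now fix an efficient matching $\mu$. Each $B\in Y$ has $p_B>0$, so by (A) it lies in a crew of $\mu$. By (B), this crew has a second unit, which lies in $X$. The crews of $\mu$ are disjoint, so $|Y|\le|X|$.

Hence $|X|=|Y|$. The cluster edges therefore match $X$ perfectly with $Y$, and so do the crew edges of every efficient matching. Every crew edge comes from some efficient matching. So every edge that meets $X\cup Y$ has one unit in $X$ and one in $Y$.

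If $X\ne\emptyset$, raise $p$ by a small $\eps>0$ on $X$ and lower it by $\eps$ on $Y$. This keeps $p$ non-negative and changes neither its sum nor any $p(e)$. The new vector lies in $P$ and is strictly closer to $y$, a contradiction. Hence $X=Y=\emptyset$. Exchanging the colors and repeating the argument, we get $y(B)=p_B$ for every contested unit.

Together with (\ref{eq:settled}), this gives $y(K)\ge v(K)$ for every crew $K$. So no efficient team blocks $(\nu,y)$, that is, $(\nu,y)\in\C$. \hfill$\blacksquare$

\medskip

For Theorem \ref{theo:one} we need a version of the decomposition lemma. For payoff vectors $x$ and $y$, define
\[
\Delta(y,x):=\{f\in F:y_f>x_f\}\cup\{w\in W:y_w<x_w\}.
\]

\begin{lemma}
\label{lem:dec}
In a one-to-one economy, suppose neither of $(\mu,x)$ and $(\nu,y)$ dominates the other. Then $\Delta(y,x)$ is a union of teams of $\mu$, and also a union of teams of $\nu$.
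\end{lemma}

\begin{proof}
A firm with $y_f>x_f\ge0$ is in a team $\{f,w\}\in\nu$. We have $y_w<x_w$, since otherwise $(\nu,y)$ would dominate $(\mu,x)$. Likewise, a worker with $x_w>y_w$ is in a team $\{f,w\}\in\mu$ with $x_f<y_f$. So $\nu$ maps the firms of $\Delta(y,x)$ injectively to its workers, and $\mu$ maps its workers injectively to its firms. Both maps must be bijections.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:one}.} By Corollary \ref{cor:cases}(e), $\C$ is a vNM stable set. Let $\V$ be any vNM stable set. By Observation \ref{obs:basic}, it is enough to show that every team formed in $\V$ is efficient.

\step{Step 1.} {\sl Let $(\mu,x),(\nu,y)\in\V$ with $\mu$ efficient, and let $\{f,w\}\in\nu$ be a team that is not efficient. Then $y_f\ne x_f$.}

The set $D:=\Delta(y,x)\cup\Delta(x,y)$ consists of the agents with $x_i\ne y_i$. By Lemma \ref{lem:dec}, it is a union of teams of $\mu$ and a union of teams of $\nu$. Combine the teams of $\mu$ inside $D$ with the teams of $\nu$ outside $D$. This matching has surplus $x(D)+y(N\setminus D)=x(N)=v^\star$, so it is efficient. If $y_f=x_f$, it would form $\{f,w\}$, a contradiction.

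\step{Step 2.} By \citet{ss}, the economy has a stable outcome. It is efficient and belongs to $\V$. Let $z$ be its payoff vector.

Suppose some $(\nu,y)\in\V$ forms a team $\{f,w\}$ that is not efficient. By Step 1 and Lemma \ref{lem:dec}, either $y_f>z_f$ or $y_w>z_w$. Firms and workers play symmetric roles in a one-to-one economy, so we may assume $y_f>z_f$.

Let $\mathcal{H}$ be the set of all teams $\{f,w\}$ that are not efficient and are formed in some $(\nu,y)\in\V$ with $y_f>z_f$. It is non-empty. Let $Q$ be the set of $x\in\R^N_+$ such that
\[
x(N)=v^\star,\qquad x_f\ge z_f~~\forall~f\in F,\qquad x(T)\ge v(T)\text{ if $T$ is efficient or $T\in\mathcal{H}$.}
\]
The set $Q$ is compact and convex, and it contains $z$.

We claim that $(\mu,x)\in\V$ for every $x\in Q$ and every efficient $\mu$. By Lemma \ref{lem:red}, $(\mu,x)$ is an outcome. Suppose $(\nu,y)\in\V$ dominates it through $T=\{f,w\}$. Then $T$ blocks it, so $T$ is neither efficient nor in $\mathcal{H}$. But $y_f\ge x_f\ge z_f$, and $y_f\ne z_f$ by Step 1. So $T\in\mathcal{H}$, a contradiction. The claim follows by external stability.

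\step{Step 3.} Let $\bar x$ maximize $x(F)$ over $Q$, and let
\[
E:=\bigcup_{(\nu,y)\in\V}\Delta(y,\bar x).
\]
By Step 2 and Lemma \ref{lem:dec}, $E$ is a union of teams of $\mu$ for every efficient $\mu$. So $E$ has as many firms as workers, and each efficient team lies inside $E$ or outside it. Also, $\bar x_w>0$ for every worker $w\in E$.

Take $T=\{f,w\}\in\mathcal{H}$, formed in $(\nu,y)\in\V$ with $y_f>z_f$. If $y_f\le\bar x_f$, then some $x$ on the segment from $z$ to $\bar x$ has $x_f=y_f$. Since $x\in Q$, this contradicts Steps 1 and 2. Hence $y_f>\bar x_f$, and Lemma \ref{lem:dec} gives $T\subseteq\Delta(y,\bar x)\subseteq E$. In particular, $E\ne\emptyset$.

Now raise $\bar x$ by a small $\eps>0$ for the firms in $E$, and lower it by $\eps$ for the workers in $E$. The new vector lies in $Q$ and gives more to the firms. This contradicts the choice of $\bar x$. \hfill$\blacksquare$

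\section{Omitted proofs}
\label{app:omit}

\noindent{\bf Proof of Lemma \ref{lem:odd}.} Suppose $\V$ is a vNM stable set.

\step{Step 1.} {\sl If $(\mu,x),(\nu,y)\in\V$, then $x_i=y_i$ for every agent $i$ who is not in a team formed by both $\mu$ and $\nu$.}

Suppose instead that $x_i>y_i$ for such an agent. Then $i$ is in a team $T_1$ formed by $\mu$ but not by $\nu$. By internal stability, $T_1$ contains an agent $j$ with $y_j>x_j$. This agent is in a team $T_2$ formed by $\nu$ but not by $\mu$, which in turn contains an agent who gets more in $x$ than in $y$. Continuing, we get a sequence $T_1,T_2,\dots$ whose odd terms are formed only by $\mu$ and whose even terms are formed only by $\nu$. Each team is left through a different agent from the one through which it was entered.

The $2k+1$ teams of the economy are arranged in a cycle. Neighboring teams share exactly one agent, and other pairs of teams are disjoint. So the sequence moves around the cycle without turning back, and $T_{2k+2}=T_1$. This is a contradiction.

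\medskip
By Step 1, all outcomes in $\V$ have the same total surplus. The total surplus is even if and only if $h$ is idle. So $h$ is idle in all outcomes of $\V$ or in none.

\step{Step 2.} Suppose $h$ is idle in all of them. Let $z$ give $2$ to each $f_i$, $b_j$ to each $w_j$, and $0$ to $h$. With either efficient matching, $z$ is an outcome that only the team of $h$ blocks. By Observation \ref{obs:basic}, both outcomes are in $\V$. The two efficient matchings have no team in common, so Step 1 shows that every outcome in $\V$ has payoff vector $z$.

Now let $h$ hire $w_0$ and $w_k$ at wage $1/2$ each, and let $f_i$ hire $w_i$ at wage $3$ for $1\le i<k$. This outcome is not in $\V$. It gives every worker strictly more than $z$ does, so no outcome in $\V$ dominates it. This is a contradiction.

\step{Step 3.} Suppose $h$ is idle in none of them. Then $\{f_1,w_0\}$ is not formed in $\V$. Consider the outcome in which each $f_i$ hires $w_i$ at wage $b_i+1$ and earns $1$. Only $\{f_1,w_0\}$ blocks it, so it is in $\V$ by Observation \ref{obs:basic}. But $h$ is idle in it, a contradiction. \hfill$\blacksquare$

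\medskip
\noindent{\bf Proof of Lemma \ref{lem:crew}.} (i) Add the teams one at a time, applying Definition \ref{def:res} to $T_j$ and the matching built so far. The members of $T_j'$ in $Z$ are idle in that matching by definition, and its other members are idle by hypothesis.

(ii) If a crew were empty, (i) would let us add a team to an efficient matching, which is impossible. Next, let $T$ be formed by an efficient matching $\mu$, and let $T'$ be any team with $T'\setminus Z=T\setminus Z$. Apply (i) to the matching $\{T'\}$ and the other teams of $\mu$. This gives a matching that forms $T'$ and has surplus $v^\star-v(T)+v(T')$. Hence $v(T')\le v(T)$, and $T'$ is efficient if equality holds. If $T'$ is efficient, the reverse inequality follows by symmetry.

(iii) Suppose the crew of $T$ contains a settled unit $B$, and let $\mu$ be an efficient matching that forms $T$. Then $\mu$ forms a team with crew $B$. That team meets $T$, so it is $T$. \hfill$\blacksquare$

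\medskip
\noindent{\bf Proof of Corollary \ref{cor:cases}.} We verify the hypothesis of Theorem \ref{theo:main}(a). In the first three cases all units are settled, so the tie graph is empty.

(a) Take $Z=\emptyset$. The units are the efficient teams. Every efficient outcome forms all of them, so it is in $\C$.

(b) Let $Z$ be the set of workers who are unmatched in $\mu^\star$, and let $\mu$ be efficient. Replacing $\mu(f)$ by its subset $\mu^\star(f)$ cannot raise the surplus of $\mu$, so $V_f(\mu^\star(f))\le V_f(\mu(f))$ for all $f$. The totals are equal, so equality holds for all $f$. Also, $\mu(f)\setminus Z=\mu^\star(f)$, because $\mu^\star(g)\subseteq\mu(g)$ for all firms $g$. Hence, for every efficient team $T$, the set $T\setminus Z$ is a team of $\mu^\star$ with the same surplus. So $Z$ is a reserve, and the crews of every efficient matching are the teams of $\mu^\star$.

(c) Take $Z=F$. A matching forms at most $|W|$ teams, so it leaves a copy of each firm idle. Hence $Z$ is a reserve. By hypothesis, all efficient matchings have the same crews.

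(d) Take $Z=\emptyset$. A non-manager who is in an efficient team of $f$ belongs to exactly the same efficient teams as $f$. So every unit either contains a firm or is a single manager, and it has at most one firm and at most one manager.

Suppose a unit contains both a firm and a manager. Then it is an efficient team, and no other efficient team meets it. An efficient matching that did not form it would leave all its members idle, which is impossible. So the unit is settled. Color a contested unit red if it contains a firm, and blue if it is a manager.

Fix a matching $\nu$. Join a firm and a manager by a {\sl team link} if they share a team of $\nu$, and by a {\sl unit link} if they share a unit. A non-manager shares teams and units only with members of her own firm's teams. So two agents of $F\cup A$ are in the same cluster only if a path of links connects them. Each agent has at most one link of each kind, and the firm or manager of a contested unit has no unit link.

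Therefore a cluster contains at most two contested units. If it contains two, they are at the ends of an alternating path that starts and ends with a team link. Such a path has odd length, so it joins a firm to a manager. Hence adjacent units have different colors.

(e) This is (d) with $A=W$. \hfill$\blacksquare$

\section{An open set of economies with inefficient vNM stable sets}
\label{app:open}

We prove Theorem \ref{theo:open}. There are twelve {\sl workshops}, indexed by the ordered pairs $(k,l)$ of distinct elements of $\{1,2,3,4\}$. Each workshop has three workers $a,b,c$ and three firms, one for each pair of these workers. Each of these firms forms a {\sl small team} of surplus $4$ with its pair.

There is one more firm $g$ and one more worker $w_0$. The team $\{g,w_0\}$ has surplus $M$, where $M>1+82/\delta$. Firm $g$ also has four teams $\{g\}\cup S_1,\dots,\{g\}\cup S_4$ of surplus $45$. The sets $S_j$ meet workshop $(k,l)$ as follows: $S_k$ in $\{a,b\}$, $S_l$ in $\{c\}$, and the other two sets in $\{a\}$ and $\{b\}$, respectively. So each $S_j$ has six {\sl double hires}, from three workshops, and nine {\sl single hires}, one from each other workshop.

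Let $\eps:=1/100$. Consider any economy in which the surplus of every firm with every non-empty set of workers is within $\eps$ of the value just specified. Let $\V$ be the set of outcomes that no small team blocks. We show that $\V$ is a vNM stable set.

\step{Outcomes in $\V$.} Let $(\mu,x)\in\V$, and suppose $g$ hires nobody from some workshop. At most one small team forms there, and one must form, since otherwise all three would block. The other two small teams do not block only if each of the two employed workers gets at least $4-\eps$. This is impossible, as they share at most $4+\eps$. Hence $g$ hires some $S_j$.

In a workshop with two hires by $g$, everyone else is idle. So each double hire gets at least $4-\eps$.

In a workshop with a single hire, say $a$, the two firms that need $a$ are idle, and $x_b+x_c\le4+\eps$. Adding $x_a+x_b\ge4-\eps$ and $x_a+x_c\ge4-\eps$ gives $x_a\ge2-\frac32\eps$. Therefore any two single hires together get at most
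\begin{equation}
\label{eq:cap}
45+\eps-6(4-\eps)-7\big(2-\tfrac32\eps\big)=7+\tfrac{35}{2}\eps<2(4-\eps).
\end{equation}
At most nine small teams form, so $v(\mu)\le45+36+10\eps<82<\delta v^\star$.

\step{Internal stability.} Small teams block no outcome in $\V$, and no outcome is blocked by a team that it forms. It remains to compare an outcome in which $g$ hires $S_j$ with one in which $g$ hires $S_k$, for $j\ne k$.

There are two workshops $(k,l)$ with $l\ne j$. In each of them, the single hire of $S_j$ is a double hire of $S_k$. By (\ref{eq:cap}), one of these two workers gets strictly less in the first outcome than in the second. So the first does not dominate the second.

\step{External stability.} Let $(\nu,y)\notin\V$. Some small team $T$ blocks it. Choose $j$ such that $S_j$ meets the workshop of $T$ exactly in the worker outside $T$. Let $g$ hire $S_j$, and in each of the nine workshops with a single hire, form the small team of the other two workers. Assign payoffs as follows.
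\begin{itemize}
\item Divide $v(T)$ so that every member of $T$ gets strictly more than in $y$. Pay $4+\eps$ to the single hire of that workshop.
\item In the other eight such workshops, split the surplus of the small team equally between its two workers. Pay $2+\frac32\eps$ to the single hire.
\item Pay $4+\eps$ to each double hire.
\end{itemize}
Firm $g$ pays $7(4+\eps)+8(2+\frac32\eps)=44+19\eps<45-\eps$ in total, so this is an IR outcome. Every small team that is not formed has total payoff at least $4+\eps$, so the outcome is in $\V$. It dominates $(\nu,y)$ through $T$. \hfill$\blacksquare$

\end{document}
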